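\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vs}{\mathbf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Tight Welfare Guarantee for Dynamic Pricing in XOS Markets with Common Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

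\begin{abstract}
A seller who posts prices controls neither the order in which buyers come nor the way they choose between equally good offers. The seller can, however, revise the prices between arrivals. In several classes of markets such dynamic prices achieve the maximal social welfare, and in others they provably do not.

Outside the classes where the maximum is known to be achievable, the general guarantee is one half of the maximum. It is due to Feldman, Gravin and Lucier, holds for XOS valuations, and does not use price updates at all.

We determine what price updates are worth for XOS valuations in which all buyers weigh an item equally, for example binary XOS valuations. The best possible guarantee is exactly $1-1/e$. With $k$ copies of every item it is exactly $1-e^{-k}k^k/k!$. The guarantee holds even if the valuations are drawn from known independent distributions, and it cannot be improved even if they are known. In particular, dynamic prices guarantee a $1-1/e$ fraction of the maximal welfare for any number of buyers with matroid rank valuations.
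\end{abstract}

\section{Introduction}

We ask how much social welfare a seller can guarantee with dynamic item prices. The seller owns a set $\X$ of indivisible \emph{items}, and there is a set $I$ of \emph{buyers}, each with a \emph{valuation} on subsets of items. Before every arrival the seller puts a price on each unsold item. An adversary then decides which buyer comes next, and this buyer takes any bundle that maximizes value minus price. We focus on valuations described by a family of sets called \emph{clauses}: the value of a bundle is the largest weight that it has in common with one clause. The weight of an item is the same for all buyers, while the clauses are arbitrary. With unit weights these are the \emph{binary XOS} valuations. They include the rank function of every matroid, whose clauses are the bases.

As an illustration, take two items of weight $1$ and the two buyers of Table~\ref{tab:example}. The maximal welfare is $2$. If the prices are equal, buyer~1 may come first and take $\beta$, which leaves a welfare of $1$. Making $\beta$ slightly more expensive than $\alpha$ removes the problem.

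\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline buyer & clauses & $\{\alpha\}$ & $\{\beta\}$ & $\{\alpha,\beta\}$\\
\hline 1 & $\{\alpha\},\ \{\beta\}$ & 1 & 1 & 1\\
\hline 2 & $\{\beta\}$ & 0 & 1 & 1\\
\hline
\end{tabular}
\end{center}
\caption{Clauses and values of bundles in a binary market.}\label{tab:example}
\end{table}

In larger markets each buyer needs a different correction of this kind. The corrections can contradict each other, and the seller has to commit to one price vector before learning who is next.

Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF} introduced the model. They showed that dynamic prices achieve the maximal welfare for unit-demand buyers but not for coverage valuations, and asked about gross substitutes. Positive answers for several kinds of multi-demand markets were given by Berger, Eden and Feldman~\cite{BEF}, by B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS}, and by Pashkovich and Xie~\cite{PX}. B\'erczi, Kakimura and Kobayashi~\cite{BKK} treated two buyers with certain matroid rank valuations. Berger et al.\ also proved that any valuation outside gross substitutes can be completed by unit-demand buyers to a market where the maximum is out of reach.

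Once the maximum is out of reach, the question becomes which fraction of it can be guaranteed. Feldman, Gravin and Lucier~\cite{FGL} obtain $1/2$ for XOS valuations with static prices. Whether static prices can do better when the valuations are known was asked in~\cite{CEFF}, and Eden, Feige and Feldman~\cite{EFF} obtained $0.51$ for binary unit-demand buyers. Ezra, Feldman, Roughgarden and Suksompong~\cite{EFRS} gave bounds for static and dynamic prices when all items are identical. To our knowledge, $1/2$ is also the best published guarantee of \emph{dynamic} prices for binary XOS valuations, and even for matroid rank valuations.

We close this gap for XOS valuations with common weights. If every item has $k$ copies, then the best guarantee of dynamic prices is exactly
\[\gamma_k\coloneqq 1-\frac{e^{-k}k^k}{k!}\,.\]
Thus $\gamma_1=1-1/e\approx0.632$, and $1-\gamma_k\sim 1/\sqrt{2\pi k}$. The guarantee holds when the seller knows only independent distributions of the valuations (Theorem~\ref{thm:common}). It cannot be improved for known binary XOS valuations (Theorem~\ref{thm:upper}). It follows from a bound that is valid for arbitrary valuations with bounded marginal values (Theorem~\ref{thm:bounded}), and it degrades gradually when buyers disagree on the weights.

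Two questions are not settled here. We do not decide whether the maximal welfare is achievable for gross substitutes; for matroid rank valuations we prove only the fraction $1-1/e$. For known XOS valuations with unrelated weights and one copy of each item, our upper bound places the answer between $1/2$ and $1-1/e$, and we do not determine it. We also make no claim about running time.

Section~\ref{sec:market} fixes the model. Section~\ref{sec:potential} assigns to every stage of the market a potential, which is the welfare that we promise to collect from that stage on. Sections~\ref{sec:rough} and~\ref{sec:fine} construct the prices in two steps. Sections~\ref{sec:bounded} and~\ref{sec:common} prove the guarantees, and Section~\ref{sec:upper} proves the matching upper bound.

\subsection{Comparison to Previous Techniques}

The plan of our construction is taken from Pashkovich and Xie~\cite{PX}; a similar split appears in~\cite{BBS}. Their \emph{rough prices}, built from an average of optimal allocations, restrict each buyer to choices that are tied. Much smaller \emph{fine prices} then resolve the ties. Their fine prices ensure that every choice extends to an optimal allocation, which is impossible in our markets. We therefore replace the maximal welfare by a smooth potential, and we require less of the fine prices: a buyer's choice must have a large overlap with that buyer's share in a fractional allocation.

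The potential is a Poisson smoothing of the configuration linear program. Smoothing of this type was used by Dughmi, Roughgarden and Yan~\cite{DRY}. The constant $1-1/e$ is that of Feige's rounding for XOS valuations~\cite{FeigeXOS}, and $\gamma_k$ is the correlation gap of a uniform matroid~\cite{Yan}. For $k=1$, our rough prices have the same exponential form as the prices with which Ehsani, Hajiaghayi, Kesselheim and Singla~\cite{EHKS} obtain $1-1/e$ in \emph{random} arrival order. In adversarial order the departure of a buyer causes an additional second-order loss. Our fine prices are designed to pay for it.

The upper bound uses independent partitions of the items, an idea that goes back to Feige's partition systems~\cite{FeigeCover}. We combine them with a planted optimal allocation and show that no prices can steer the buyers to it.

\section{Combinatorial Market}\label{sec:market}

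This section describes the valuations that we consider and the interaction between the seller and the adversary.

A market has a finite set $\X$ of items, with $k\ge1$ copies of each, and a finite set $I$ of buyers. A buyer has no use for a second copy of an item, so a \emph{bundle} is a subset of $\X$. A \emph{valuation} is a monotone function $v:2^\X\to\real_{\ge0}$ with $v(\varnothing)=0$. For a vector $\mathbf{y}$ indexed by items, we write $\mathbf{y}(T)\coloneqq\sum_{x\in T}y_x$. The characteristic vector of $T$ is $\chi(T)$.

Buyer $i$ has a finite set $\V_i$ of possible valuations, and has the valuation $v\in\V_i$ with probability $\pi_i(v)>0$, independently of the other buyers. These distributions are known to the seller. The market has \emph{full information} if every $\V_i$ has one element.

\subsection{Weights and Optimal Allocation}

\begin{definition}
Let $\vw\in\real_{>0}^\X$. A market is \emph{$\vw$-bounded} if every possible valuation $v$ satisfies
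\[v(T)\le v(T\setminus\{x\})+w_x\qquad\text{for all }x\in T\subseteq\X\,.\]
It has \emph{common weights} $\vw$ if for every possible valuation $v$ there is a nonempty family $\C_v\subseteq2^\X$ of clauses such that
\[v(T)=\max_{C\in\C_v}\vw(T\cap C)\,.\]
It is \emph{binary} if it has common weights that all equal $1$.
\end{definition}

A market with common weights $\vw$ is $\vw$-bounded. An \emph{allocation} is a family $\mathbf{O}=(O_i)_{i\in I}$ of bundles in which every item occurs at most $k$ times. Given the valuations $(v_i)_{i\in I}$, its \emph{social welfare} is $\SW(\mathbf{O})\coloneqq\sum_i v_i(O_i)$. We denote by $\OPT$ the expectation of the maximal social welfare.

\subsection{Demand and Dynamic Pricing}

A \emph{state} is a pair $(R,\vs)$, where $R\subseteq I$ is the set of waiting buyers and $s_x$ is the number of unsold copies of $x$. The available items form the set $\X_\vs\coloneqq\{x:s_x\ge1\}$. Given prices $\vp$ on $\X_\vs$, the \emph{utility} of a bundle $T\subseteq\X_\vs$ for a valuation $v$ is $v(T)-\vp(T)$. The bundles of maximal utility are \emph{in demand}, and they form the set $D_\vp(v)$.

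\begin{definition}
The following round is repeated until no buyer is waiting.
\begin{enumerate}
\item The seller posts nonnegative prices on the available items.
\item The adversary selects a waiting buyer, whose valuation is then revealed.
\item The adversary selects a bundle in demand, and the buyer purchases it.
\end{enumerate}
The adversary sees everything except the valuations of the waiting buyers. A strategy of the seller is called a \emph{dynamic pricing}. It \emph{guarantees} a fraction $\rho$ if the expected social welfare is at least $\rho\cdot\OPT$ against every adversary.
\end{definition}

With full information and $k=1$ this is the model of~\cite{CEFF}. Our prices are positive, depend only on the state, and are the same for all copies of an item. The upper bound in Section~\ref{sec:upper} also covers sellers who use the whole history, randomize, or price the copies differently.

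\section{Potential of a Market}\label{sec:potential}

Here we define the potential of a state and bound it from below at the start. Throughout Sections~\ref{sec:potential}--\ref{sec:bounded} we fix a $\vw$-bounded market.

\subsection{Cost of a Load}

Let $N_\ell$ be a Poisson random variable with mean $\ell\ge0$. For an integer $s\ge0$, let
\[c_s(\ell)\coloneqq\E\left[\max\{N_\ell-s,0\}\right]\,.\]
This is the expected number of unserved requests when $N_\ell$ requests meet $s$ copies. In particular, $c_0(\ell)=\ell$ and $c_1(\ell)=\ell-1+e^{-\ell}$.

\begin{lemma}\label{lem:cost}
For every integer $s\ge1$, the function $c_s$ is smooth and convex, $c_s(0)=0$, and
\begin{equation}\label{eq:derivative}
c_s'(\ell)=\Pr[N_\ell\ge s]=c_{s-1}(\ell)-c_s(\ell)\,.
\end{equation}
Moreover, $c_k(\ell)\le(1-\gamma_k)\ell$ for $0\le\ell\le k$, with equality at $\ell=k$.
\end{lemma}

\begin{proof}
For a function $f$ of polynomial growth, termwise differentiation of the series for $\E[f(N_\ell)]$ gives $\E[f(N_\ell+1)-f(N_\ell)]$. For $f(r)=\max\{r-s,0\}$, the difference $f(r+1)-f(r)$ is the indicator of $r\ge s$. This proves both equalities in~\eqref{eq:derivative}. Differentiating once more gives $c_s''(\ell)=\Pr[N_\ell=s-1]\ge0$.

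Since $r\Pr[N_k=r]=k\Pr[N_k=r-1]$, we have
\[c_k(k)=k\Pr[N_k\ge k]-k\Pr[N_k\ge k+1]=k\Pr[N_k=k]=(1-\gamma_k)k\,.\]
The bound for $\ell\le k$ follows from convexity and $c_k(0)=0$.
\end{proof}

\subsection{Fractional Allocations}

A \emph{fractional allocation} $\lambda$ in a state $(R,\vs)$ consists of a probability distribution $\lambda_{i,v}$ on the subsets of $\X_\vs$ for every $i\in R$ and $v\in\V_i$. We define the \emph{share} of buyer $i$ in item $x$, the \emph{load} of $x$, and the welfare of $\lambda$ by
\begin{gather*}
a^i_x(\lambda)\coloneqq\sum_{v\in\V_i}\pi_i(v)\sum_{T\ni x}\lambda_{i,v}(T)\,,\qquad
\ell_x(\lambda)\coloneqq\sum_{i\in R}a^i_x(\lambda)\,,\\
\SW(\lambda)\coloneqq\sum_{i\in R}\sum_{v\in\V_i}\pi_i(v)\sum_T\lambda_{i,v}(T)\,v(T)\,.
\end{gather*}
The loads may exceed the supply. Instead of restricting them, we charge for them.

\begin{definition}
The \emph{potential} of a state $(R,\vs)$ is
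\[\Phi(R,\vs)\coloneqq\max_\lambda\Big(\SW(\lambda)-\sum_{x\in\X_\vs}w_x\,c_{s_x}\big(\ell_x(\lambda)\big)\Big)\,,\]
where $\lambda$ ranges over the fractional allocations in this state. A maximizer is called \emph{optimal}.
\end{definition}

The maximum exists by compactness, and $\Phi(\varnothing,\vs)=0$. Let $\Phi_0$ be the potential of the initial state.

\begin{lemma}\label{lem:initial}
Let $\mathbf{O}$ be an allocation, which may depend on the valuations of all buyers. Then
\[\Phi_0\ge\E[\SW(\mathbf{O})]-(1-\gamma_k)\,\E\Big[\sum_{i\in I}\vw(O_i)\Big]\,.\]
\end{lemma}

\begin{proof}
Let $\lambda_{i,v}$ be the distribution of $O_i$ given that buyer $i$ has the valuation $v$. Then $\SW(\lambda)=\E[\SW(\mathbf{O})]$. The load $\ell_x(\lambda)$ is the expected number of allocated copies of $x$, so it is at most $k$. By Lemma~\ref{lem:cost}, the total cost is at most $(1-\gamma_k)\sum_xw_x\ell_x(\lambda)$. The last sum equals $\E[\sum_i\vw(O_i)]$.
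\end{proof}

\section{Rough Price}\label{sec:rough}

The first step charges for each item its marginal cost in the potential. Fix a state $(R,\vs)$ with $R\ne\varnothing$ and an optimal fractional allocation $\lambda^*$. From now on, $\ell_x$ stands for $\ell_x(\lambda^*)$.

\begin{definition}\label{def:rough}
The \emph{rough price} of an item $x\in\X_\vs$ is $p^R_x\coloneqq w_x\,c'_{s_x}(\ell_x)$.
\end{definition}

By~\eqref{eq:derivative}, the rough price is nonnegative, and it is positive whenever $\ell_x>0$. If one copy is left, it equals $w_x(1-e^{-\ell_x})$. Let $U(v)$ be the maximal utility for the valuation $v$ at the prices $\vp^R$, and let $U_i\coloneqq\sum_{v\in\V_i}\pi_i(v)U(v)$.

\begin{definition}
A fractional allocation $\lambda$ is \emph{legal} if every $\lambda_{i,v}$ is supported on $D_{\vp^R}(v)$ and $\ell_x(\lambda)=\ell_x$ for all $x\in\X_\vs$.
\end{definition}

\begin{lemma}\label{lem:legal}
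The fractional allocation $\lambda^*$ is legal, and every legal fractional allocation is optimal.
\end{lemma}

\begin{proof}
Suppose $\lambda^*_{i,v}(T)>0$, and move a small amount of probability from $T$ to another bundle $T'$. The objective in the definition of $\Phi$ changes at the rate
\[\pi_i(v)\Big(\big(v(T')-\vp^R(T')\big)-\big(v(T)-\vp^R(T)\big)\Big)\,.\]
By optimality this rate is not positive. Hence $T\in D_{\vp^R}(v)$, and $\lambda^*$ is legal.

For a legal $\lambda$, every bundle $T$ in the support of $\lambda_{i,v}$ satisfies $v(T)=U(v)+\vp^R(T)$. Therefore buyer $i$ contributes
\begin{equation}\label{eq:contribution}
U_i+\sum_{x\in\X_\vs}p^R_x\,a^i_x(\lambda)
\end{equation}
to $\SW(\lambda)$, and $\SW(\lambda)=\sum_iU_i+\sum_xp^R_x\ell_x$. So all legal fractional allocations have the same welfare and the same loads as $\lambda^*$.
\end{proof}

\begin{remark}
Rough prices alone are not enough. In the market of Table~\ref{tab:example} with $k=1$, both loads equal $1$ and both rough prices equal $1-1/e$. The welfare can then be $1$, while the potential is $2(1-1/e)>1$.
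\end{remark}

\section{Fine Price}\label{sec:fine}

The second step chooses one legal fractional allocation and breaks the ties of every buyer in favor of the items in which that buyer has a large share. We keep the state and the loads of the previous section.

For $x\in\X_\vs$ and $0\le a\le\ell_x$, define
\begin{align}
h_x(a)&\coloneqq p^R_x-w_x\,c'_{s_x}(\ell_x-a)\,,\label{eq:h}\\
H_x(a)&\coloneqq\int_0^ah_x(b)\,db=p^R_x\,a-w_x\big(c_{s_x}(\ell_x)-c_{s_x}(\ell_x-a)\big)\,.\label{eq:H}
\end{align}
The number $h_x(a)$ is the amount by which the marginal cost of $x$ falls when a share $a$ is removed from its load. Since $c_{s_x}$ is convex, $h_x$ is nondecreasing, and so
\begin{equation}\label{eq:Hh}
H_x(a)\le a\,h_x(a)\,.
\end{equation}
Given a legal $\lambda$, we write $a^i_x$ for $a^i_x(\lambda)$ and define the \emph{overlap} of a bundle $T$ with the share of buyer $i$ by
\[h^i(T)\coloneqq\sum_{x\in T}h_x(a^i_x)\,.\]

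\begin{definition}\label{def:fine}
A vector $\vp^F\in\real^{\X_\vs}$ is a \emph{fine price} for a legal fractional allocation $\lambda$ if the following two conditions hold.
\begin{enumerate}
\item\label{fine:min} For all $i\in R$ and $v\in\V_i$, every bundle in the support of $\lambda_{i,v}$ minimizes $\vp^F(T)+h^i(T)$ over $T\in D_{\vp^R}(v)$.
\item\label{fine:positive} If $\ell_x=0$, then $p^F_x>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fine}
There is a legal fractional allocation that has a fine price.
\end{lemma}

\begin{proof}
Let $\Lambda^0$ be the set of fractional allocations $\mu$ in which every $\mu_{i,v}$ is supported on $D_{\vp^R}(v)$. It is a product of simplices. The legal fractional allocations form the polytope $\Lambda\subseteq\Lambda^0$ given by the linear equations $\ell_x(\mu)=\ell_x$. It is nonempty by Lemma~\ref{lem:legal}. Choose $\lambda\in\Lambda$ minimizing
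\begin{equation}\label{eq:secondary}
\sum_{i\in R}\sum_{x\in\X_\vs}H_x\big(a^i_x(\lambda)\big)\,.
\end{equation}
The derivative of~\eqref{eq:secondary} at $\lambda$ in the direction of any $\mu\in\Lambda$ is nonnegative. Thus $\lambda$ also minimizes the linear function $\mu\mapsto\sum_{i,x}h_x(a^i_x)\,a^i_x(\mu)$ over $\Lambda$.

By linear programming duality, the load equations have multipliers $p^F_x$ such that $\lambda$ minimizes
\[\sum_{i,x}\big(p^F_x+h_x(a^i_x)\big)\,a^i_x(\mu)=\sum_{i\in R}\sum_{v\in\V_i}\pi_i(v)\sum_T\mu_{i,v}(T)\big(\vp^F(T)+h^i(T)\big)\]
over all $\mu\in\Lambda^0$. The distributions $\mu_{i,v}$ can now be chosen separately, which gives condition~\ref{fine:min}.

If $\ell_x=0$, then no bundle in any support contains $x$. Increasing $p^F_x$ therefore preserves condition~\ref{fine:min}, and we can satisfy condition~\ref{fine:positive} as well.
\end{proof}

Fix $\lambda$ and $\vp^F$ as in Lemma~\ref{lem:fine}. We combine the two prices into
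\[\vp^D\coloneqq\vp^R+\epsilon\,\vp^F\,,\]
where $\epsilon>0$ is small enough for the following two requirements.
\begin{enumerate}
\item[(a)] We have $\epsilon|p^F_x|<p^R_x$ whenever $\ell_x>0$.
\item[(b)] We have $\epsilon\sum_x|p^F_x|<U(v)-\big(v(T)-\vp^R(T)\big)$ for all $i\in R$, $v\in\V_i$ and all bundles $T\subseteq\X_\vs$ outside $D_{\vp^R}(v)$.
\end{enumerate}
These are finitely many inequalities with positive right-hand sides, so $\epsilon$ exists. By (a) and condition~\ref{fine:positive}, all entries of $\vp^D$ are positive.

The next lemma is the only property of the fine prices that we need.

\begin{lemma}\label{lem:overlap}
Let $i\in R$, and for every $v\in\V_i$ let $A_v\in D_{\vp^D}(v)$ be arbitrary. Then $A_v\in D_{\vp^R}(v)$ for every $v$, and
\[\sum_{v\in\V_i}\pi_i(v)\,h^i(A_v)\ge\sum_{x\in\X_\vs}H_x(a^i_x)\,.\]
\end{lemma}

\begin{proof}
By (b), at the prices $\vp^D$ every bundle in $D_{\vp^R}(v)$ has a strictly larger utility than every bundle outside this set. Hence $A_v$ belongs to $D_{\vp^R}(v)$ and has the smallest fine price in this set.

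Let $T$ be in the support of $\lambda_{i,v}$. We have $\vp^F(A_v)\le\vp^F(T)$, and condition~\ref{fine:min} gives
\[\vp^F(T)+h^i(T)\le\vp^F(A_v)+h^i(A_v)\,.\]
It follows that $h^i(A_v)\ge h^i(T)$. Averaging over $T$ and $v$, we obtain
\[\sum_{v}\pi_i(v)\,h^i(A_v)\ge\sum_{v}\pi_i(v)\sum_T\lambda_{i,v}(T)\,h^i(T)=\sum_{x}a^i_x\,h_x(a^i_x)\,,\]
and~\eqref{eq:Hh} completes the proof.
\end{proof}

\section{Market with Bounded Marginal Values}\label{sec:bounded}

We now show that the prices $\vp^D$ collect the whole potential. The seller runs Algorithm~\ref{alg:prices} before every arrival.

\begin{algorithm}[H]
\caption{Computing the prices in a state $(R,\vs)$ of a $\vw$-bounded market.}\label{alg:prices}
\begin{algorithmic}[1]
\State Find an optimal fractional allocation and let $(\ell_x)_{x\in\X_\vs}$ be its loads.
\State Set $p^R_x\coloneqq w_x\Pr[N_{\ell_x}\ge s_x]$ for every $x\in\X_\vs$.
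\State Find a legal fractional allocation $\lambda$ minimizing~\eqref{eq:secondary}.
\State Find a fine price $\vp^F$ for $\lambda$ as in the proof of Lemma~\ref{lem:fine}.
\State Choose $\epsilon>0$ satisfying (a) and (b).
\State \Return $\vp^D\coloneqq\vp^R+\epsilon\,\vp^F$.
\end{algorithmic}
\end{algorithm}

We first bound the drop of the potential when a buyer leaves with an arbitrary bundle. The first two terms of the bound are the buyer's expected utility and the payment at the rough prices. The third term is the second-order loss caused by the departure, and the overlap offsets it.

\begin{lemma}\label{lem:drop}
For every $i\in R$ and $A\subseteq\X_\vs$,
\[\Phi(R,\vs)-\Phi\big(R\setminus\{i\},\vs-\chi(A)\big)\le U_i+\vp^R(A)+\sum_{x\in\X_\vs}H_x(a^i_x)-h^i(A)\,.\]
\end{lemma}

\begin{proof}
Put $\vs'\coloneqq\vs-\chi(A)$. We turn $\lambda$ into a fractional allocation in the new state by discarding buyer $i$ and deleting the items with $s'_x=0$ from all bundles.

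Discarding buyer $i$ reduces the welfare by the quantity~\eqref{eq:contribution} and leaves the load $\ell_x-a^i_x$ on each item $x$. As the market is $\vw$-bounded, deleting a sold-out item $x$ reduces the welfare by at most
\[w_x(\ell_x-a^i_x)=w_x\,c_0(\ell_x-a^i_x)\,.\]
So sold-out items can be charged by the same formula as all other items, and
\[\Phi(R\setminus\{i\},\vs')\ge\SW(\lambda)-U_i-\sum_{x\in\X_\vs}\Big(p^R_x\,a^i_x+w_x\,c_{s'_x}(\ell_x-a^i_x)\Big)\,.\]
By Lemma~\ref{lem:legal}, we have $\Phi(R,\vs)=\SW(\lambda)-\sum_xw_xc_{s_x}(\ell_x)$. Hence the drop is at most
\[U_i+\sum_{x\in\X_\vs}\Big(p^R_x\,a^i_x+w_x\,c_{s'_x}(\ell_x-a^i_x)-w_x\,c_{s_x}(\ell_x)\Big)\,.\]
We evaluate the summand in two cases.

\textbf{Case $x\notin A$.} Here $s'_x=s_x$, and the summand equals $H_x(a^i_x)$ by~\eqref{eq:H}.

\textbf{Case $x\in A$.} Here $s'_x=s_x-1$. By~\eqref{eq:derivative} and~\eqref{eq:h}, the summand exceeds $H_x(a^i_x)$ by
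\[w_x\big(c_{s_x-1}(\ell_x-a^i_x)-c_{s_x}(\ell_x-a^i_x)\big)=w_x\,c'_{s_x}(\ell_x-a^i_x)=p^R_x-h_x(a^i_x)\,.\]

Summing over $x$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:bounded}
In a $\vw$-bounded market, the dynamic pricing given by Algorithm~\ref{alg:prices} yields an expected social welfare of at least $\Phi_0$ against every adversary. In particular, it yields at least
\[\E[\SW(\mathbf{O})]-(1-\gamma_k)\,\E\Big[\sum_{i\in I}\vw(O_i)\Big]\]
for every allocation $\mathbf{O}$, which may depend on the valuations.
\end{theorem}

\begin{proof}
We prove by induction on $|R|$ that, given any history leading to the state $(R,\vs)$, the waiting buyers obtain an expected total value of at least $\Phi(R,\vs)$. This is clear for $R=\varnothing$.

Otherwise, condition on the history, on the buyer $i$ selected by the adversary, and on the adversary's random choices. The valuation of $i$ still has the distribution $\pi_i$. Let $A_v$ be the bundle purchased if this valuation is $v$. By Lemma~\ref{lem:overlap}, we have $v(A_v)=U(v)+\vp^R(A_v)$. So the expected value obtained by $i$ is
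\[U_i+\sum_{v}\pi_i(v)\,\vp^R(A_v)\,.\]
By Lemma~\ref{lem:drop}, the expected drop of the potential is at most
\[U_i+\sum_{v}\pi_i(v)\,\vp^R(A_v)+\sum_xH_x(a^i_x)-\sum_v\pi_i(v)\,h^i(A_v)\,.\]
By Lemma~\ref{lem:overlap}, the last two terms have a nonpositive sum. Thus the expected value obtained by $i$ covers the expected drop, and the induction hypothesis applies to the next state.

The second statement follows from Lemma~\ref{lem:initial}.
\end{proof}

\section{Market with Common Weights}\label{sec:common}

The bound of Theorem~\ref{thm:bounded} becomes multiplicative when the allocated items contribute their full weight. This can always be arranged if the weights are common.

\begin{theorem}\label{thm:common}
In every market with common weights and $k$ copies of each item, Algorithm~\ref{alg:prices} guarantees the fraction $\gamma_k$.
\end{theorem}

\begin{proof}
For every profile of valuations, take an allocation of maximal welfare. Replace each bundle by its intersection with a clause that attains its value. The resulting allocation $\mathbf{O}$ still has maximal welfare, and $v_i(O_i)=\vw(O_i)$ for all $i$. Theorem~\ref{thm:bounded} gives an expected welfare of at least $\OPT-(1-\gamma_k)\OPT=\gamma_k\OPT$.
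\end{proof}

\begin{corollary}
For any number of buyers with matroid rank valuations and one copy of each item, there is a dynamic pricing that guarantees the fraction $1-1/e$.
\end{corollary}

\begin{proof}
The rank of a set is the largest size of its intersection with a basis, so the market is binary.
\end{proof}

The weights need only be approximately common.

\begin{corollary}
Let $0<\sigma\le1$. Suppose that every possible valuation is a maximum of finitely many additive functions $T\mapsto\mathbf{y}(T)$, where $y_x=0$ or $\sigma w_x\le y_x\le w_x$ for all $x$. Then Algorithm~\ref{alg:prices} guarantees the fraction $1-(1-\gamma_k)/\sigma$. For $k=1$, this exceeds $1/2$ whenever $\sigma>2/e$.
\end{corollary}

\begin{proof}
The market is $\vw$-bounded. In an allocation of maximal welfare, fix for each bundle an additive function that attains its value, and discard the items on which this function vanishes. Then $v_i(O_i)\ge\sigma\,\vw(O_i)$ for all $i$, and Theorem~\ref{thm:bounded} applies.
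\end{proof}

\section{Market with Decoy Clauses}\label{sec:upper}

It remains to show that $\gamma_k$ cannot be improved. We build a binary market with full information in which all copies can be sold at full value. Whatever the prices are, some waiting buyer is willing to buy from a decoy clause instead, and the decoys of different buyers overlap like independent random sets.

Fix integers $t\ge r\ge2$ and write $[t]\coloneqq\{1,\ldots,t\}$. There are $t$ \emph{groups}, indexed by $[t]$, with $k$ buyers in each. Let
\[\Omega\coloneqq\{0,1,\ldots,t!-1\}^I\,,\qquad\X\coloneqq[t]\times\Omega\,,\qquad B_b\coloneqq\{b\}\times\Omega\quad\text{for }b\in[t]\,.\]
Every item has weight $1$ and $k$ copies. A buyer $i$ in group $b$ has the clause $B_b$. In addition, for every $Q\subseteq[t]$ with $|Q|\ge r$ and every $z\in\{0,\ldots,|Q|-1\}$, this buyer has the \emph{decoy} clause
\[C(i,Q,z)\coloneqq\{(b',\omega)\in\X\,:\,b'\in Q,\ \omega_i\equiv z\ (\mathrm{mod}\ |Q|)\}\,.\]
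Since $|Q|$ divides $t!$, every clause has exactly $|\Omega|$ items. Giving $B_b$ to each buyer of group $b$ shows that $\OPT=kt|\Omega|$.

\begin{lemma}\label{lem:decoy}
Let $Q$ be the set of groups that contain a waiting buyer, and suppose $|Q|\ge r$. For any prices, some waiting buyer has a bundle in demand that is contained in one of this buyer's decoy clauses.
\end{lemma}

\begin{proof}
For an available item $x$, let $p_x$ be the price of its cheapest unsold copy and put $g_x\coloneqq\max\{1-p_x,0\}$. For a sold-out item put $g_x\coloneqq0$.

Consider any buyer. If the value of a bundle $T$ is attained by the clause $C$, then the utility of $T$ is at most $\sum_{x\in T\cap C}(1-p_x)\le\mathbf{g}(C)$. On the other hand, the bundle $\{x\in C:g_x>0\}$ has utility exactly $\mathbf{g}(C)$. So this bundle is in demand whenever $C$ maximizes $\mathbf{g}$ among the buyer's clauses.

Choose $b\in Q$ minimizing $\mathbf{g}(B_b)$, and let $i$ be a waiting buyer of group $b$. The $|Q|$ decoys $C(i,Q,z)$ partition the union of the sets $B_{b'}$ with $b'\in Q$. Hence one of them satisfies
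\[\mathbf{g}\big(C(i,Q,z)\big)\ge\frac1{|Q|}\sum_{b'\in Q}\mathbf{g}(B_{b'})\ge\mathbf{g}(B_b)\,.\]
As $B_b$ is the only clause of $i$ that is not a decoy, some decoy maximizes $\mathbf{g}$ among the clauses of $i$.
\end{proof}

\begin{lemma}\label{lem:collide}
Let $J\subseteq I$, and let $C_i=C(i,Q_i,z_i)$ be a decoy for every $i\in J$. If every buyer $i\in J$ purchases a subset of $C_i$, then these buyers purchase at most $\frac{r}{r-1}\gamma_k\,kt|\Omega|$ copies in total.
\end{lemma}

\begin{proof}
Choose $\omega\in\Omega$ uniformly at random. For $b\in[t]$, let $Y_b$ be the number of buyers $i\in J$ with $(b,\omega)\in C_i$. The number of purchased copies is at most
\[|\Omega|\sum_{b\in[t]}\E[\min\{Y_b,k\}]\,.\]
Different buyers use different coordinates of $\omega$. So $Y_b$ is a sum of independent Bernoulli variables, one with mean $1/|Q_i|$ for each $i\in J$ with $b\in Q_i$.

For $q\ge r$, a Bernoulli variable with mean $1/q$ is stochastically dominated by a Poisson variable with mean
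\[-\ln\Big(1-\frac1q\Big)\le\frac1{q-1}\le\frac{r}{r-1}\cdot\frac1q\,.\]
Therefore $Y_b$ is dominated by a Poisson variable with mean $m_b$, where
\[m_b\coloneqq\frac{r}{r-1}\sum_{i\in J:\,b\in Q_i}\frac1{|Q_i|}\,,\qquad\sum_{b\in[t]}m_b=\frac{r}{r-1}|J|\le\frac{r}{r-1}\,kt\,.\]
By Lemma~\ref{lem:cost}, the function $f(\ell)\coloneqq\E[\min\{N_\ell,k\}]=\ell-c_k(\ell)$ is nondecreasing and concave, with $f(0)=0$ and $f(k)=\gamma_kk$. Consequently,
\[\sum_{b\in[t]}\E[\min\{Y_b,k\}]\le\sum_{b\in[t]}f(m_b)\le t\,f\Big(\frac{r}{r-1}\,k\Big)\le\frac{r}{r-1}\,\gamma_k\,kt\,.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\ge1$ and $\delta>0$, there is a binary market with full information and $k$ copies of each item in which no dynamic pricing guarantees more than the fraction $\gamma_k+\delta$.
\end{theorem}

\begin{proof}
As long as at least $r$ groups contain a waiting buyer, the adversary selects the buyer and the bundle given by Lemma~\ref{lem:decoy}. The total value of the buyers served in this way is at most the number of copies that they purchase. Lemma~\ref{lem:collide} bounds this number for every choice of decoys, so it applies to every run.

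After that, at most $k(r-1)$ buyers are waiting, and each of them obtains a value of at most $|\Omega|$. Dividing by $\OPT=kt|\Omega|$, we see that the fraction of the maximal welfare is at most
\[\frac{r}{r-1}\,\gamma_k+\frac{r-1}{t}\,.\]
Choosing first $r$ and then $t$ large enough makes this at most $\gamma_k+\delta$.
\end{proof}

Theorems~\ref{thm:common} and~\ref{thm:upper} together give the exact answer.

\begin{corollary}
For markets with common weights and $k$ copies of each item, the largest fraction of the maximal social welfare that dynamic pricing can always guarantee is $\gamma_k=1-e^{-k}k^k/k!$. The answer is the same for binary markets, with or without full information. For $k=1$ it equals $1-1/e$.
\end{corollary}

\end{document}
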